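\documentclass[10pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\numberwithin{equation}{section}
\newcommand{\M}{\mathcal M}
\newcommand{\R}{{\bf R}}
\newcommand{\OO}{\mathcal O}
\newcommand{\Hess}{\operatorname{Hess}}
\newcommand{\dv}{\operatorname{div}}

\begin{document}
\baselineskip 14pt

\title[Fixed energy inverse scattering on orbifolds]{Inverse scattering at a fixed energy on asymptotically hyperbolic orbifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study $n$-dimensional orbifolds $(n\geq2)$ with finitely many cusps and asymptotically hyperbolic regular ends. Isozaki, Kurylev and Lassas proved that the generalized $S$-matrix of one cusp, given for all energies, determines the orbifold and its metric. We show that one energy is enough. More generally, a complete Riemannian orbifold is determined by a Green function at one non-zero energy, restricted to an arbitrary open set.
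\end{abstract}

\begin{center}
{\large Contents}
\end{center}

\S1 Introduction

\S2 Generalized S-matrix

\S3 Mixed Green kernel

\S4 Shrinking tubes

\S5 Orbifold isomorphism

\S6 Examples


\section{Introduction}

\subsection{Assumptions on the orbifold}
We work with the class of orbifolds introduced in \cite{IKL}. Thus $\M$ is a complete connected Riemannian orbifold of dimension $n\ge2$, covered by open sets,
$$
\M=\mathcal K\cup\M_1\cup\cdots\cup\M_{N+N'},\qquad N\ge1,\quad N'\ge0 .
$$
The ends $\M_j$ are mutually disjoint, and each has a compact connected $(n-1)$-dimensional Riemannian orbifold $(M_j,h_j)$ as its cross section.

\medskip\noindent
{\bf (A-1)} {\it $\mathcal K$ is relatively compact.}

\medskip\noindent
{\bf (A-2)} {\it For $j\le N$, $\M_j$ is the cusp $M_j\times(1,\infty)$ with the metric $y^{-2}(dy^2+h_j)$.}

\medskip\noindent
{\bf (A-3)} {\it For $j>N$, $\M_j$ is the regular end $M_j\times(0,1)$ with a metric $y^{-2}(dy^2+h_j+a_j)$. In product uniformizing charts, the coefficients $a$ of the symmetric tensor $a_j$ satisfy, for some $\epsilon_0>0$,}
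$$
|\partial_x^\alpha(y\partial_y)^\beta a|\le C_{\alpha\beta}(1+|\log y|)^{-\min(|\alpha|+\beta,1)-1-\epsilon_0}.
$$

\noindent
We put $H=-\Delta_g-(n-1)^2/4$, and write $\sigma_p(H)$ for its set of eigenvalues.

\subsection{Known results}
A cusp contributes a single complex number to the physical $S$-matrix at each energy, and by an example of Zelditch these numbers do not determine $\M$ (see \cite[\S1.3]{IKL}). The {\it generalized $S$-matrix} $\mathcal S_{11}(k)$ is an infinite matrix which also records the response to exponentially growing waves in $\M_1$. Isozaki, Kurylev and Lassas proved that the cusp $\M_1$ and the matrices $\mathcal S_{11}(k)$ for {\it all} $k>0$ determine $\M$; see \cite{IKL2} for surfaces and \cite[Theorem 1.1]{IKL} for $n\ge2$. Isozaki and Lassas \cite{IL} allowed more general ends and conic singularities, again with all energies. These proofs use the boundary control method, which relies on the wave equation and is not available at one energy. At a fixed energy, Isozaki had used the generalized $S$-matrix to recover a potential on a known background (see the introduction of \cite{IKL2}).

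The fixed energy problem for the metric is a form of the anisotropic Calder\'on problem. That problem was solved for real analytic metrics in \cite{LU,LTU}, and with an analytic potential in \cite{CLLT}. For Schr\"odinger operators on smooth compact surfaces, see \cite{GT,CLT}. Recently OpenAI \cite{OA} proved uniqueness for smooth metrics on compact manifolds of dimension $n\ge3$ at zero frequency, and \cite{CJLT} uses the same method to recover a potential when the metric is known. At a non-zero frequency, there are rigidity results near conformally Euclidean metrics \cite{MS}, and results at high frequency under geometric hypotheses \cite{CKSU}. If a non-constant potential is prescribed, uniqueness of the smooth metric can fail \cite{DEHKN}.

\subsection{Main result}
Suppose that two orbifolds $\M^{(1)},\M^{(2)}$ have cusps $\M^{(1)}_1,\M^{(2)}_1$ with isometric cross sections. We identify these cusps, and use the same eigenfunctions of the cross section to define both matrices $\mathcal S^{(i)}_{11}(k)$ (see \S2).

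\begin{theorem}\label{main}
Let $\M^{(1)}$, $\M^{(2)}$ satisfy (A-1), (A-2), (A-3), and let their first cusps be identified as above. Suppose that
$$
\mathcal S^{(1)}_{11}(k)=\mathcal S^{(2)}_{11}(k)\quad\text{for one }k>0\text{ with }k^2\notin\sigma_p(H^{(1)})\cup\sigma_p(H^{(2)}).
$$
Then the identification of the cusps extends to an isometry of orbifolds $\M^{(1)}\to\M^{(2)}$.
\end{theorem}

Every energy at which both matrices are defined is allowed. Nothing is assumed about the topology, the singular sets or the number of ends. We show in \S6 that for $n\ge3$ the hypothesis on the cusps cannot be dropped, and that finitely many columns of $\mathcal S_{11}$ do not suffice, even if they are known at all energies.

Theorem \ref{main} follows from a statement in which the ends play no role. By a {\it Green operator} for $\Delta_g+\lambda$, $\lambda\in\R$, we mean a continuous linear map $G:C_0^\infty(\M)\to C^\infty(\M)$ which is real and symmetric and satisfies $(\Delta_g+\lambda)Gh=-h$. No condition at infinity is imposed.

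\begin{theorem}\label{green}
Let $\M^{(1)},\M^{(2)}$ be complete connected Riemannian orbifolds of dimension $n\ge2$. Let $\lambda\in\R$, with $\lambda\ne0$ if $n=2$, and let $G_i$ be a Green operator for $\Delta+\lambda$ on $\M^{(i)}$. Suppose that a non-empty connected open set $O\subset\M^{(1)}_{reg}$ is identified isometrically with an open subset of $\M^{(2)}_{reg}$, and that
$$
G_1h=G_2h\quad\text{on }O,\qquad \forall h\in C_0^\infty(O).
$$
Then the identification extends to an isometry of orbifolds.
\end{theorem}

The main step is the local Theorem \ref{local}. The scheme of its proof is due to \cite{OA}: one forms a mixed Green kernel, dilates, continues the kernel to shrinking spheres, uses it to transfer solutions, and improves a temporary bound on the difference of the metrics by interpolation. For $n\ge3$, Theorem \ref{local} should be viewed as a local version of \cite[Theorem 3.1]{OA}. That theorem is stated for Dirichlet Green functions of Laplacians on compact manifolds, so we cannot quote it; the local nature of its proof was also noted in \cite[\S3]{pL}.

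We give a complete proof, which includes $n=2$ and uses no result of \cite{OA}. The central estimate is different. In \cite{OA}, a uniform bound on the shrinking spheres is derived from an estimate in spherical harmonics. We prove only a polynomial bound, by a multiplier identity for the ultrahyperbolic operator $\Delta_x-\Delta_y$, in the spirit of the identities of Mukhometov and Pestov. We make up for the loss by using moments of high order and unique continuation for conformal Killing tensors.

\subsection{Riemannian orbifolds}
As in \cite{IKL}, each $p\in\M$ has a neighbourhood $\widetilde U/\Gamma_p$, where $\widetilde U$ is a smooth Riemannian ball centred at $\widetilde p$, and $\Gamma_p\subset SO(n)$ is a finite group of isometries fixing $\widetilde p$. A function is smooth if its lifts are smooth. The points with $\Gamma_p=\{1\}$ form a manifold $\M_{reg}$. Its complement has codimension at least 2. Hence $\M_{reg}$ is connected, and $\M$ is the completion of $\M_{reg}$ in the Riemannian distance. An {\it isometry of orbifolds} is a homeomorphism which lifts, near each point, to an isometry of uniformizing balls conjugating the two groups.

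We use freely the unique continuation theorem for second order elliptic equations with smooth real principal part. The kernel of a Green operator on a manifold is symmetric, and differs from the kernel of a parametrix by a smooth function. Therefore it is smooth off the diagonal, and locally
\begin{equation}\label{Gbound}
|\partial_{x,y}^\alpha G(x,y)|\le C_\alpha|x-y|^{2-n-|\alpha|},\qquad|\alpha|\ge1 .
\end{equation}

\subsection{Plan of the paper}
In \S2 we deduce Theorem \ref{main} from Theorem \ref{green}. The local theorem is stated in \S3 and proved in \S3 and \S4. Theorem \ref{green} is proved in \S5, and \S6 contains the examples. In \S3--\S5, $x$ and $y$ denote points of a manifold, $B(y,r)$ is a Euclidean ball, and $B_r=B(0,r)$.


\section{Generalized S-matrix}

\subsection{Exponentially growing solutions}
Fix $k>0$ with $k^2\notin\sigma_p(H)$. A function $u$ is {\it outgoing} if, on every end, the average
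$$
\frac1{\log R}\int_{1/R<y<R}\|u(\cdot,y)\|^2_{L^2(M_j)}\frac{dy}{y^n}
$$
stays bounded as $R\to\infty$, and the same average of $(y\partial_y-\frac{n-1}2\mp ik)u$ tends to $0$. The upper sign is taken in cusps and the lower sign in regular ends. We need one fact from the forward theory \cite[\S5, \S6.1]{IKL}: {\it the weak limit $R(k^2+i0)$ of $(H-k^2-i\epsilon)^{-1}$ exists and is continuous from $L^2_{comp}$ to $L^2_{loc}$, and for $f\in C_0^\infty(\M)$, $R(k^2+i0)f$ is the unique outgoing solution of $(H-k^2)u=f$.}

Let $0=\lambda_0<\lambda_1\le\cdots$ be the eigenvalues of $-\Delta_{h_1}$, with an orthonormal basis of eigenfunctions $\varphi_m$. The separated solutions of $(H-k^2)u=0$ on $\M_1$ are $u_0^\pm=y^{(n-1)/2\pm ik}\varphi_0$ and, for $m\ge1$,
$$
u_m^-=y^{(n-1)/2}I_{-ik}(\sqrt{\lambda_m}y)\varphi_m,\qquad
u_m^+=y^{(n-1)/2}K_{ik}(\sqrt{\lambda_m}y)\varphi_m .
$$
Take a smooth cutoff $\chi$ supported in $\M_1$ and equal to 1 for large $y$, and put
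$$
\Phi_m=\chi u_m^--R(k^2+i0)(H-k^2)\chi u_m^- .
$$
Since $(H-k^2)\Phi_m=0$ and $\Phi_m-\chi u_m^-$ is outgoing, we have
\begin{equation}\label{Sdef}
\Phi_m=u_m^--\sum_{l\ge0}S_{lm}(k)u_l^+\quad\text{on }\M_1 .
\end{equation}
Up to fixed normalizing factors, $(S_{lm}(k))$ is the matrix $\mathcal S_{11}(k)$ of \cite{IKL}.

\subsection{Generalized S-matrix and Green operator}

\begin{lemma}\label{StoG}
The cusp $\M_1$ and $\mathcal S_{11}(k)$ determine $R(k^2+i0)f|_{\M_1}$ for all $f\in C_0^\infty(\M_1)$.
\end{lemma}

Proof. By density we may assume that $f=f_m(y)\varphi_m$ with $f_m\in C_0^\infty((1,\infty))$. Solving an ordinary differential equation, we find $w=w_m(y)\varphi_m$ which vanishes near $y=1$ and satisfies $(H-k^2)w=f$. Extend $w$ by zero to $\M$. For large $y$ we have $w=\alpha u_m^-+\beta u_m^+$. Then $w-\alpha\Phi_m$ is an outgoing solution of $(H-k^2)u=f$, so it equals $R(k^2+i0)f$. Now $w$ and $\alpha$ depend only on $f$ and the cusp, and $\Phi_m|_{\M_1}$ is given by \eqref{Sdef}. \qed

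\medskip
Since $H$ is real and self-adjoint, the kernel of $R(k^2+i0)$ is symmetric. Its real part is therefore a Green operator for $\Delta_g+\lambda$, where $\lambda=k^2+(n-1)^2/4>0$. By Lemma \ref{StoG}, Theorem \ref{main} follows from Theorem \ref{green}, with $O$ the regular part of the cusp.


\section{Mixed Green kernel}

\subsection{The local theorem}
For $i=1,2$, let $P_i=\sum_{j,l} a_i^{jl}(x)\partial_j\partial_l$ be defined near $0\in\R^n$, where the matrix $a_i$ is smooth, real and positive definite. Assume that $P_i$ is symmetric with respect to a smooth positive density $\mu_i$. Let $G_i(x,y)$ be the kernel, with respect to $\mu_i$, of a Green operator for $P_i$. Let $E$ be an open set which, near $0$, is one side of a smooth hypersurface through $0$.

\begin{theorem}\label{local}
Let $n\ge2$. If $a_1=a_2$ on $E$ and $G_1=G_2$ on $E\times E$, then near $0$ the matrix $a_2$ is the product of $a_1$ and a positive function.
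\end{theorem}

We begin with some normalizations. After a linear change of coordinates, $a_i(0)=I$, and the tangent half-space of $E$ at $0$ is $\{x_n>0\}$. The kernel $G_i$ does not change if $P_i$ is multiplied and $\mu_i$ is divided by the same positive function. So we may assume that $a_i^{nn}=1$. We put
$$
q=a_2-a_1,\qquad Q=P_2-P_1,\qquad g_i=a_i^{-1},
$$
and have to prove that $q=0$ near $0$.

Next we dilate. We replace $a_i(x)$ by $a_i(\epsilon x)$, the density function of $\mu_i$ likewise, and $G_i(x,y)$ by
$$
\epsilon^{n-2}\big(G_i(\epsilon x,\epsilon y)-G_1(\epsilon e_n,2\epsilon e_n)\big).
$$
The hypotheses are preserved, since $P_i1=0$. We omit $\epsilon$ from the notation. As $\epsilon\to0$, $a_i\to I$ in $C^\infty_{loc}(\R^n)$, and $E$ eventually contains any compact subset of $\{x_n>0\}$. By \eqref{Gbound}, on any bounded set and uniformly for small $\epsilon$,
\begin{equation}\label{Gcrude}
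|\partial^\alpha_{x,y} G_i(x,y)|\le C_\alpha|x-y|^{-n-|\alpha|},\qquad|\alpha|\ge0 .
\end{equation}

From now on, $P_1$ acts in $x$ and $P_2$ acts in $y$ when they are applied to a function of $(x,y)$. We call $K$ a {\it bisolution} if $P_1K=P_2K=0$. As $P_1+P_2$ is elliptic, bisolutions are smooth and have the unique continuation property. The {\it mixed kernel}
$$
K(x,y)=G_1(x,y)\quad(y\in E),\qquad K(x,y)=G_2(x,y)\quad(x\in E)
$$
is a bisolution off the diagonal.

\subsection{An extension lemma}
We call a smooth real function $\phi$ a {\it Carleman weight} for a metric on a compact set if $\nabla\phi\ne0$ there and
$$
\Hess\phi(\xi,\xi)+\Hess\phi(\nabla\phi,\nabla\phi)>0\quad\text{whenever }\xi\perp\nabla\phi,\ |\xi|=|\nabla\phi|.
$$
This condition depends only on the conformal class. If $\phi_i$ is a Carleman weight for $g_i$ on the closure of a bounded open set $V_i$, then by \cite[Theorem 8.3.1]{Ho}
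\begin{equation}\label{Carl}
\|e^{\tau\phi_i}v\|\le C\|e^{\tau\phi_i}P_iv\|,\qquad v\in H^2_0(V_i),\quad\tau\ge\tau_0 .
\end{equation}
The constants $C,\tau_0$ are locally uniform with respect to the coefficients in the $C^\infty$ topology.

The following is a Hartogs type theorem; compare \cite[\S3]{OA}.

\begin{lemma}\label{Hartogs}
Let $U_1,U_2$ be bounded open sets, and let $\phi_i$ be a Carleman weight for $g_i$ on $\overline{U_i}$. Put $\Psi=\phi_1(x)+\phi_2(y)$ and $\Omega=\{(x,y)\in U_1\times U_2;\ \Psi>0\}$. Let $Z\subset U_1\times U_2$ be compact, and assume that no component of $\Omega\setminus Z$ is relatively compact in $U_1\times U_2$. Then every bisolution $K$ on $\Omega\setminus Z$ extends to a bisolution on $\Omega$.
\end{lemma}

Proof. Choose open sets $V_i\Subset U_i$ with $Z\subset V_1\times V_2$, and $\chi\in C_0^\infty(V_1\times V_2)$ equal to 1 near $Z$. Given $\kappa>0$, take a smooth $\theta$ which is $0$ near $(-\infty,0]$ and 1 on $[\kappa,\infty)$. Put
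$$
f_i=\theta(\Psi)P_i\big((1-\chi)K\big),\qquad h=P_2f_1-P_1f_2 .
$$
These functions lie in $C_0^\infty(V_1\times V_2)$, and $h$ is supported in $\{\Psi\le\kappa\}$.

By \eqref{Carl} and ellipticity, $P_iH^2_0(V_i)$ is closed in $L^2(V_i;e^{2\tau\phi_i}dx)$. Let $\Pi_i$ be the orthogonal projection onto it, and let $T_i=P_i^{-1}\Pi_i$, with values in $H_0^2(V_i)$. The weighted norm of $T_i$ is at most $C$. Operators in different variables commute. Hence $v_\tau=T_1f_1$, extended by zero, satisfies
$$
P_2v_\tau-f_2=T_1h,\qquad f_1-P_1v_\tau=(1-\Pi_1)f_1=T_2(1-\Pi_1)P_2f_1=T_2(1-\Pi_1)h .
$$
Thus $\|e^{\tau\Psi}(P_iv_\tau-f_i)\|\le Ce^{\tau\kappa}\|h\|$. Applying \eqref{Carl} in $x$, we obtain
$$
\|e^{\tau\Psi}(v_{\tau+1}-v_\tau)\|\le Ce^{\tau\kappa}\|h\| .
$$
Therefore $v_{\tau_0+j}$ converges in $L^2(\{\Psi>2\kappa\})$ as $j\to\infty$. The limit $v$ satisfies $P_iv=f_i$ and
\begin{equation}\label{Hbound}
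\|v\|_{L^2(\{\Psi>2\kappa\})}\le C_\kappa(\|f_1\|+\|h\|).
\end{equation}
So $(1-\chi)K-v$ is a bisolution on $\{\Psi>2\kappa\}$, and it equals $K$ outside $\overline{V_1}\times\overline{V_2}$. Every component of $\{\Psi>2\kappa\}$ leaves this compact set, because $\Psi$ has no critical point. By unique continuation, the bisolutions for different $\kappa$ agree, and define one on $\Omega$. It equals $K$ on an open subset of each component of $\Omega\setminus Z$, hence on all of $\Omega\setminus Z$. \qed

\medskip
To keep track of $\epsilon$, we use the following term. A {\it bounded family} on an open set $\Omega$ assigns to each $\Omega'\Subset\Omega$, and to all sufficiently small $\epsilon$ depending on $\Omega'$, a bisolution on $\Omega'$ bounded uniformly in $\epsilon$. These are required to be compatible with restriction for small $\epsilon$. Two families are identified if they agree on each $\Omega'$ for small $\epsilon$. Bounded families can be glued, and have the unique continuation property. By \eqref{Hbound}, Lemma \ref{Hartogs} holds for bounded families if $\phi_1,\phi_2$ are Carleman weights for the Euclidean metric.

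\subsection{Continuation off the diagonal}

\begin{prop}\label{initial}
Let $s>0$. For small $\epsilon$, the mixed kernel extends from $\{y_n>s\}$ to a bisolution $K$ on $\{x,y\in B_4;\ |x-y|>s\}$. On this set, $K-G_1\to0$ uniformly with all derivatives as $\epsilon\to0$.
\end{prop}

Proof. The mixed kernel is a bounded family on
$$
\mathcal X=\{(x,y);\ x\ne y,\ \max(x_n,y_n)>0\}.
$$
It suffices to extend it to a bounded family on $\{x\ne y\}$. Indeed, any limit of $K-G_1$ along a subsequence is then harmonic on this connected set and vanishes for $y_n>0$.

{\it Step 1. There is $c\in(0,1)$ such that, for every $\Lambda>0$, $K$ extends to $\{\Lambda<|x|<4\Lambda\}\times B_{c\Lambda}$.}

Let $1\le|x^0|\le4$ and $x^0_n\le0$. Take a line $\ell$ through $x^0$ which is transversal to $\{x_n=0\}$ and misses $0$. Put
$$
\psi_1=x_n-A\operatorname{dist}(x,\ell)^2,\qquad\psi_2=y_n-|y|^2,\qquad U_1=\{\psi_1>x^0_n-2,\ x_n<1\}.
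$$
For large $A$ we have $0\notin\overline{U_1}$. Let $U_2$ be a small ball about $0$ disjoint from $U_1$. Since $\psi_i$ has no critical point on $\overline{U_i}$,
$$
\phi_1=e^{\beta\psi_1}-e^{\beta(x^0_n-1)},\qquad\phi_2=A'(e^{\beta\psi_2}-1)
$$
are Euclidean Carleman weights for large $\beta$ and any $A'>0$. Let $Z$ be the part of $\overline{U_1\times U_2}$ where $x_n\le0$, $y_n\le0$, $\Psi\ge0$. On $Z$ we have $\phi_1\ge0$ and $\phi_2\ge-1$. So $Z\subset U_1\times U_2$ if $A'$ is large. Increasing $y_n$ leads from any point of $\Omega\setminus Z=\Omega\cap\mathcal X$ to the boundary, within $\Omega\setminus Z$. Lemma \ref{Hartogs} thus extends $K$ to a neighbourhood of $(x^0,0)$.

If $x_n^0>0$, then $(x^0,0)\in\mathcal X$ already. Finitely many product neighbourhoods cover $\{1\le|x|\le4\}\times\{0\}$, and the extensions agree by unique continuation in $y$. This proves the claim for $\Lambda=1$. Dilating the sets and the weights gives the same $c$ for every $\Lambda$.

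{\it Step 2. If $z_n>0$, then $K$ extends from $\mathcal X\cap\Omega_z$ to $\Omega_z=\{|x-z|>|y-z|\}$.}

Put $\sigma(x)=\log(2|x-z|/z_n)$ and
$$
U_1=\{z_n/2<|x-z|<3\Lambda\},\qquad U_2=\{z_n/2<|y-z|<c\Lambda/2\},
$$
$$
\phi_1=\sigma+\gamma'\sigma^2,\qquad\phi_2=-(1+\gamma)\sigma+\gamma'\sigma^2 .
$$
We choose $\gamma>0$ small, then $\Lambda$ large, and then $\gamma'>0$ small. A strictly convex function of $\sigma$ with non-zero derivative is a Euclidean Carleman weight. On the diagonal, $\Psi=-\gamma\sigma+2\gamma'\sigma^2\le0$. As $\phi_1$ increases with $\sigma$, this gives $\Omega\subset\Omega_z$.

Let $Z$ be the part of $\overline{U_1\times U_2}$ where $x_n\le0$, $y_n\le0$, $|x-z|\le2\Lambda$, $\Psi\ge0$. If $|x-z|\le2\Lambda$ and $|y-z|=c\Lambda/2$, then $\Psi\le-\gamma\log\Lambda+O(1)<0$. Hence $Z\subset U_1\times U_2$. By Step 1, $K$ is defined on $\Omega\setminus Z$. Any point of $\Omega\setminus Z$ is joined to the boundary within this set: move $y$ towards $z$ if $x_n>0$, and move $x$ away from $z$ otherwise. So Lemma \ref{Hartogs} applies. As the parameters vary, the sets $\Omega$ cover $\Omega_z\setminus\mathcal X$. The extensions agree by unique continuation in $y$ from the sphere $|y-z|=z_n/2$.

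{\it Step 3.} By symmetry, $K$ also extends to $\Omega'_z=\{|x-z|<|y-z|\}$. The sets $\Omega_z,\Omega_z'$ with $z_n>0$ cover $\{x\ne y\}$. It remains to check that every component of the intersection of two of them meets $\mathcal X$.

For fixed $x$, the slice of $\Omega_z\cap\Omega_{w}$ is the intersection of two balls centred at $z$ and $w$. It is convex, and if non-empty it meets the segment $[z,w]\subset\{y_n>0\}$. The case $\Omega_z'\cap\Omega_w'$ is the same. If $(x,y)\in\Omega_z\cap\Omega_w'$, the hyperplane bisecting $x$ and $y$ separates $z$ from $w$. Translate the pair along this hyperplane until its midpoint lies on $[z,w]$, and then contract it towards the midpoint. This path stays in $\Omega_z\cap\Omega_w'$ and enters $\mathcal X$. \qed


\section{Shrinking tubes}

In this section we fix a small $\delta>0$ depending only on $n$, then $t_0$ depending on $\delta$, and then take $\epsilon$ small. There is a further parameter $t\ge t_0$. Constants $C$ are independent of $t$ and $\epsilon$. Constants $C_0,c_0>0$ are also independent of $\delta$. The symbol $o(1)$ stands for a quantity tending to $0$ as $\epsilon\to0$, uniformly in $t$. Every smallness condition on $\epsilon$ is independent of $t$.

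\subsection{The radius function}
Write $y=(y',y_n)$ and put $\psi(y)=y_n-|y'|^2+\delta$,
$$
D_0=\{\psi\ge-\delta,\ y_n\le\delta\},\quad D=\{\psi>-2\delta,\ y_n<3\delta\},\quad D'=\{\psi>-3\delta,\ y_n<4\delta\}.
$$
We define $f>1$ and the radius $r=r_t(y)$ on $D'$ by
\begin{equation}\label{radius}
\psi=\vartheta(f):=-e^{-f/10}+t^{-1}\log f,\qquad r=e^{-f}.
\end{equation}
Then $r$ is smooth, and decreases with $\psi$ and with $t$. From \eqref{radius} we see, for a suitable $t_0\ge1/\delta$, that
\begin{equation}\label{rsize}
r\le(4\delta)^{10}\ \text{ on }D',\qquad r\ge\delta^{10}\ \text{ if }\psi\le-\delta,\qquad\lim_{t\to\infty}r_t=0\ \text{ if }\psi\ge0 .
\end{equation}
Let $f',f''$ be the derivatives of $f$ with respect to $\psi$. We have $\vartheta'=A+B$ and $-\vartheta''=e^{f/10}A^2+tB^2$, where $A=\frac1{10}e^{-f/10}$ and $B=1/(tf)$. Also $|\vartheta^{(j)}|\le C_j\vartheta'$. It follows that
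\begin{equation}\label{fprop}
f'\ge\frac1{2\delta},\qquad f''\ge\frac{f'}{8\delta},\qquad|\partial^\alpha f|\le C_{0,\alpha}\,r^{-|\alpha|/10}\quad(|\alpha|\ge1).
\end{equation}

Put $\hat g_i=r^{-2}g_i$, and let $\rho(x,y)$ be the distance for $\hat g_1$ in the tube
$$
\mathcal T=\{(x,y);\ y\in D,\ 0<|x-y|<4r(y)^{1/2}\}.
$$
On $\mathcal T$ we write $r$ for $r(y)$. For a vector $V=(V_1,V_2)$ at $(x,y)$, $V^\perp$ consists of the components of $V_1,V_2$ normal to the geodesic from $y$ to $x$.

\begin{lemma}\label{geom}
On $\mathcal T$, the function $\rho$ is smooth, and $r\rho/|x-y|$ and $r(x)/r(y)$ lie in $[0.99,1.01]$. With respect to the product metric $\hat g_1\oplus\hat g_1$,
$$
|\Hess\rho|\le C_0/\rho,\qquad\Hess\rho(V,V)\ge c_0r^2\rho|V^\perp|^2,\qquad|\Delta_x\rho-\Delta_y\rho|\le C_0\delta^2r^2\rho .
$$
\end{lemma}

Proof. Dilate the ball $B(y,c_0r^{1/10})\subset D'$ to unit size. By \eqref{fprop}, the metric $r(y)^{9/5}\hat g_1$ is then uniformly positive and bounded in $C^\infty$, while $x$ is at distance $O(r^{2/5})$ from the centre. This gives the first assertions and the bound on $|\Hess\rho|$.

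For the distance $d$ of this rescaled metric, $\Delta_xd$ and $\Delta_yd$ both equal $(n-1)/d-\frac d3\mathrm{Ric}(\dot\gamma,\dot\gamma)+O(d^2)$, where $\gamma$ is the joining geodesic. Since $d=r^{9/10}\rho$ and $\rho\le5r^{-1/2}$, we get
$$
|\Delta_x\rho-\Delta_y\rho|\le C_0r^{27/10}\rho^2\le C_0r^{1/5}r^2\rho\le C_0\delta^2r^2\rho .
$$

The sectional curvature of $\hat g_1$ on a plane $\pi$ is
$$
r^2\big(\sec(\pi)-\operatorname{tr}_\pi\Hess f-|\nabla^{\perp}f|^2\big),
$$
where the bracket refers to $g_1$ and $\nabla^\perp f$ is the component normal to $\pi$. By \eqref{fprop},
$$
\operatorname{tr}_\pi\Hess f+|\nabla^\perp f|^2\ge\tfrac14\min(f'',f'^2)-C_0f'\ge2 .
$$
So the curvature is at most $-r^2$. By the second variation formula, $\Hess\rho(V,V)\ge\int_0^\rho(|\dot Y|^2+\frac12r^2|Y|^2)$, where $Y$ is the normal Jacobi field with end values $V^\perp$. Since $r\rho\le1$, this is at least $c_0r^2\rho|V^\perp|^2$. \qed

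\medskip
We take $\epsilon$ so small that $B_4\cap\{y_n>\delta/2\}\subset E$, and that Proposition \ref{initial} applies with $s=\delta^{10}/20$. For fixed $y\in D$, any continuation of $K(\cdot,y)$ to the complement of a ball about $y$ is determined by its values on $\{2<|x|<3\}$. So the continuations below are consistent with each other. Moreover,
\begin{equation}\label{edge}
\text{if }y\in D\setminus D_0,\text{ then either }K(\cdot,y)=G_1(\cdot,y)\text{ and }q(y)=0,\text{ or }r(y)\ge\delta^{10}.
\end{equation}
We shall prove the following statement for all $t\ge t_0$.

\medskip\noindent
{\bf (H$_t$)} {\it $K$ extends as a bisolution to $\{x\in B_3,\ y\in D,\ |x-y|>r_t(y)\}$, and $|K-G_1|\le r_t(y)^{-n}$ on this set. Furthermore, $|q|\le r_t$ on $D$.}

\medskip\noindent
In \S4.2--\S4.4 we assume (H$_t$) and improve it.

\subsection{Moments of the mixed kernel}
We write $w\in\OO(\nu)$ if $w$ is a function on $B_1$ such that
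\begin{itemize}
\item $w$ is bounded in every $C^j$, uniformly in $\epsilon$, and vanishes for $y_n>\delta/2$;
\item $|w|\le C_{\nu'}r^{\nu'}$ on $D$ for every $\nu'<\nu$, uniformly for those $t,\epsilon$ for which (H$_t$) holds.
\end{itemize}
For example, $q\in\OO(1)$. For $y\in D$, consider the cone $\mathcal C_y=y+\{|v'|\le v_n\le1/4\}$. On it $\psi\ge\psi(y)$, so at each of its points either $r\le r(y)$ or $w=0$. The interpolation inequality $\|w\|_{C^1}\le C_j\|w\|_{C^0}^{1-1/j}\|w\|_{C^j}^{1/j}$ on $\mathcal C_y$, with $j$ large, shows that {\it $\OO(\nu)$ is stable under differentiation}.

Let $p_1(y,\zeta)=\sum a_1^{jl}\zeta_j\zeta_l$. A polynomial in $\zeta$, or a differential operator, is called {\it reduced} if it contains only multi-indices with $\alpha_n\le1$. Since $a_1^{nn}=1$, every polynomial has a unique reduced form modulo $p_1$. Likewise every differential operator has a reduced form, of no higher order, modulo operators $BP_1$. For a reduced polynomial $b(y,\zeta)$, homogeneous of degree $\ell$ in $\zeta$, let $\mathcal D_\ell b$ be the reduced form of
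$$
\partial_\zeta p_1\cdot\partial_yb-\partial_yp_1\cdot\partial_\zeta b .
$$
This is the conformal Killing operator on symmetric tensors. It is known to be of finite type for $n\ge3$ \cite{DS}; the algebraic argument below goes back to \cite{Sm}.

\begin{lemma}\label{Killing}
Fix $\ell\ge1$ and $\nu\ge1$, and let $\epsilon$ be small. If $b$ is real, $b\in\OO(0)$ and $\mathcal D_\ell b\in\OO(\nu)$, then $b\in\OO(\nu)$.
\end{lemma}

Proof. Let $n\ge3$. As $\epsilon\to0$, $\mathcal D_\ell$ tends to a constant coefficient operator with symbol $D(\kappa):b\mapsto2(\kappa\cdot\zeta)b$ modulo $\zeta\cdot\zeta$. Since $\zeta\cdot\zeta$ is irreducible, $D(\kappa)$ is injective for every $\kappa\in{\bf C}^n\setminus\{0\}$. By the Nullstellensatz, the ideal generated by its maximal minors contains all monomials $\kappa^\alpha$ of some degree $j$. By Cramer's rule, $\kappa^\alpha I=E_\alpha(\kappa)D(\kappa)$ with $E_\alpha$ homogeneous of degree $j-1$. Hence, for small $\epsilon$,
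$$
|\nabla^jb|\le C|\nabla^{j-1}\mathcal D_\ell b|+C\sum_{i<j}|\nabla^ib| .
$$
We apply Gronwall's inequality on the vertical segment from $\{y_n=\delta\}$ down to $y$. On this segment $r\le r(y)$, and the claim follows.

Let $n=2$. Let $\zeta^0=(1,\omega(y))$, ${\rm Im}\,\omega>0$, be a zero of $p_1$. Put $w=b(y,\zeta^0)$ and $W=\sum a_1^{jl}\zeta^0_j\partial_l$. Then $|w|$ is comparable to $|b|$, $W\to\partial_1+i\partial_2$ as $\epsilon\to0$, and
$$
|Ww|\le C_0|\mathcal D_\ell b|+o(1)|w| .
$$
Take $\nu'\in[1/2,\nu)$ and put $W_f=W-\nu'(Wf)=r^{-\nu'}Wr^{\nu'}$. For $v\in C_0^\infty(D)$,
$$
\|W_fv\|^2=\|W_f^*v\|^2+([W_f^*,W_f]v,v).
$$
The commutator is $2\nu'{\rm Re}\,(W\overline Wf)$ plus a first order operator with $o(1)$ coefficients. We express the latter through $W_f$ and $W_f^*$, and absorb these terms. By \eqref{fprop},
$$
2\|W_fv\|^2\ge\int\big(\nu'(\tfrac12f''-C_0f')-1\big)|v|^2\ge2\|v\|^2 .
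$$
Take $v=r^{-\nu'}\chi w$, where $\chi\in C_0^\infty(D)$ equals 1 near $D_0$. On $D\setminus D_0$, either $w=0$ or $r\ge\delta^{10}$. We obtain $\|r^{-\nu'}w\|_{L^2(D)}\le C$. Hence $\|w\|_{L^2(\mathcal C_y)}\le Cr(y)^{\nu'}$, and interpolation on $\mathcal C_y$ gives $w\in\OO(\nu)$. \qed

\begin{prop}\label{moments}
Fix an integer $\nu_0\ge4$. If $\epsilon$ is small and {\rm(H$_t$)} holds, then for $y\in D$
\begin{equation}\label{qsmall}
|q|+|\nabla q|\le Cr^{\nu_0},
\end{equation}
\begin{equation}\label{outer}
|(K-G_1)(x,y)|\le Cr^{\nu_0}\qquad(x\in B_3,\ |x-y|\ge r^{1/2}).
\end{equation}
\end{prop}

Proof. {\it Step 1. Transfer of solutions.} Let $P_1u=0$ near $\overline{B(y,r)}$. We put
$$
Su(y)=-\int(K-G_1)(x,y)\,P_1(\chi u)(x)\,d\mu_1(x),
$$
where $\chi$ equals 1 near $\overline{B(y,r)}$ and has compact support in $B_3$ and in the domain of $u$. By the symmetry of $P_1$, this does not depend on $\chi$. Choosing $\chi$ supported in $B(y,2r)$ and using (H$_t$), we get
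\begin{equation}\label{Sbound}
|Su(y)|\le Cr^{-2}\sup_{B(y,3r)}|u|
\end{equation}
whenever $u$ is a solution on $B(y,3r)$. If $u$ is a solution on $B_2$, we can use a fixed $\chi$ equal to 1 on $B_{3/2}$. Then $Su$ is defined on $B_1$ and vanishes for $y_n>\delta/2$. Since $u+Su=-\int K\,P_1(\chi u)\,d\mu_1$, we have
\begin{equation}\label{intertwine}
P_2(u+Su)=0\quad\text{on }B_1 .
\end{equation}

{\it Step 2. Approximation by a differential operator.} Put $L=2\nu_0+n+5$ and $I_\ell=\{\alpha;\ |\alpha|\le\ell,\ \alpha_n\le1\}$. For $\beta\in I_{L+2}$, let $h_\beta$ be the homogeneous harmonic polynomial with $\partial^\alpha h_\beta(0)=\delta_{\alpha\beta}$ for all reduced $\alpha$. Let $u_\beta$ solve $P_1u_\beta=0$ in $B_3$ with boundary value $h_\beta$. Then $u_\beta\to h_\beta$ in $C^\infty$ as $\epsilon\to0$. The matrices $(\partial^\alpha h_\beta(y))_{\alpha,\beta\in I_\ell}$ are unipotent. So for $\ell=L,L+2$ and small $\epsilon$, the matrices $(\partial^\alpha u_\beta(y))_{\alpha,\beta\in I_\ell}$ have inverses which are bounded in $C^\infty(B_1)$.

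We define a reduced operator $A=\sum_{\alpha\in I_L}b_\alpha(y)\partial^\alpha$ by
$$
Au_\beta=Su_\beta,\qquad\beta\in I_L .
$$
By Proposition \ref{initial}, $Su_\beta$ and $b_\alpha$ belong to $\OO(0)$. For $|\beta|\le1$, $u_\beta$ is affine, so $P_2u_\beta=0$. Then $Su_\beta=0$ by \eqref{intertwine} and unique continuation. Thus $b_\alpha=0$ for $|\alpha|\le1$.

The $L$-jet of a solution at $y$ is determined by its reduced derivatives. Given a solution $u$ on $B(y,3r)$, we subtract the combination of the $u_\beta$, $\beta\in I_L$, with the same $L$-jet. Taylor's formula and \eqref{Sbound} give
\begin{equation}\label{SA}
|Su(y)-Au(y)|\le Cr^{L-1}\|u\|_{C^{L+1}(B(y,3r))}.
\end{equation}
In particular $(S-A)u_\beta\in\OO(L-1)$ for all $\beta\in I_{L+2}$. By \eqref{intertwine}, $P_2(1+A)u_\beta\in\OO(L-1)$. Since $P_2(1+A)=(1+A)P_1+Q+[P_1,A]+QA$, we conclude that
\begin{equation}\label{reduced}
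\text{the reduced form of }\ Q+[P_1,A]+QA\ \text{ has coefficients in }\OO(L-1).
\end{equation}

{\it Step 3. Induction.} Put $b^{(\ell)}=\sum_{|\alpha|=\ell}b_\alpha\zeta^\alpha$. Suppose that all $b_\alpha$ lie in $\OO(\nu)$, where $0\le\nu\le L-2$. Since $q\in\OO(1)$, the coefficients of $QA$ lie in $\OO(\nu+1)$. The part of order $\ell+1$ of the reduced form of $[P_1,A]$ is $\mathcal D_\ell b^{(\ell)}$ plus a linear differential expression in the $b^{(\ell')}$, $\ell'>\ell$. For $\ell\ge2$, $Q$ has no part of this order. Therefore \eqref{reduced} and Lemma \ref{Killing} give $b^{(\ell)}\in\OO(\nu+1)$, successively for $\ell=L,L-1,\dots,2$.

Starting from $\nu=0$, we arrive at $b_\alpha\in\OO(L-1)$. Now $Q$ is itself reduced, because $q^{nn}=0$. So \eqref{reduced} yields $q\in\OO(L-1)$, which proves \eqref{qsmall}.

{\it Step 4.} We claim that $(K-G_1)(x,y)=S[G_1(x,\cdot)](y)$ for $|x-y|>r$. If $|x|>2$, this follows from \eqref{intertwine} with $u=G_1(x,\cdot)$ and unique continuation in $y$. It extends to the remaining $x$ by unique continuation in $x$. For $|x-y|\ge r^{1/2}$, \eqref{SA} and \eqref{Gcrude} now give
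$$
|K-G_1|\le Cr^{L-2}r^{-(n+L+1)/2}=Cr^{\nu_0}.\qed
$$

We also have $|q|+|\nabla q|=o(1)$. Taking the geometric mean with \eqref{qsmall}, and denoting by $\hat\nabla$ the connection of $\hat g_1$, we obtain
\begin{equation}\label{close}
|\hat g_2-\hat g_1|_{\hat g_1}+|\hat\nabla\hat g_2|_{\hat g_1}=o(1)\,r^2\quad\text{on }D .
\end{equation}

\subsection{Continuation into the tube}

\begin{lemma}\label{inward}
If $\epsilon$ is small and {\rm(H$_t$)} holds, then $K$ extends as a bisolution to $\mathcal T\cap\{\rho>1/10\}$.
\end{lemma}

Proof. Let $s\in[1/10,2]$ be the least number such that $K$ extends to $\mathcal T\cap\{\rho>s\}$, and suppose that $s>1/10$. For $y\notin D_0$ the extension to $\rho>1/10$ exists by \eqref{edge} and Proposition \ref{initial}. So let $\rho(x^0,y^0)=s$ with $y^0\in D_0$. Take $\hat g_1$-normal coordinates $\xi$ at $x^0$ and $\eta$ at $y^0$, with last axes along $\nabla_x\rho$ and $\nabla_y\rho$. By Lemma \ref{geom}, with $\kappa=c_0r(y^0)^2$ for a suitable $c_0$,
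$$
\rho\ge s+\xi_n+\eta_n+4\kappa(|\xi'|^2+|\eta'|^2)+O(|\xi|^3+|\eta|^3).
$$
Put $\phi(\xi)=\xi_n+2\kappa|\xi'|^2-\kappa\xi_n^2$. On a small product of balls $U_1\times U_2$,
$$
\rho-s\ge\phi(\xi)+\phi(\eta)+\tfrac\kappa2(|\xi|^2+|\eta|^2).
$$
At the origin, the expression in the definition of a Carleman weight equals $2\kappa$ for $\phi$ and $\hat g_1$. By \eqref{close}, it is $2\kappa+o(1)r^2>0$ for $\hat g_2$. After shrinking the balls, $\phi_1=\phi(\xi)+\kappa'$ and $\phi_2=\phi(\eta)$ are thus Carleman weights for $g_1$ and $g_2$. For small $\kappa'>0$, the set $Z=\{\rho\le s,\ \Psi\ge0\}$ is compact in $U_1\times U_2$. Both $\rho$ and $\Psi$ increase with $\xi_n$, so Lemma \ref{Hartogs} extends $K$ to a neighbourhood of $(x^0,y^0)$.

We take these neighbourhoods to be products in the coordinates given by $y$ and the geodesic polar coordinates of $x$ about $y$. Then each component of an overlap meets $\{\rho>s\}$, so the extensions agree. The set $\{\rho=s,\ y\in D_0\}$ is compact, and we contradict the minimality of $s$. \qed

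\subsection{Identity and uniform estimate}
In this subsection, gradients, norms and integrals refer to $\hat g_1\oplus\hat g_1$, and integrals are taken over $\mathcal T\cap\{\rho\ge1/4\}$. Let $\hat\Delta_1$ be the Laplacian of $\hat g_1$ in $x$, and $\hat\Delta_2$ that of $\hat g_2$ in $y$. For an integer $J$, we put
$$
m(\rho)=(\rho-\tfrac14)^J,\qquad \mathcal E(u)=\int m\,r^2\rho\,\big(|\nabla u|^2+\rho^{-2}u^2\big).
$$

\begin{lemma}\label{energy}
There is $J$, depending only on $n$, with the following property. Let $\delta,\epsilon$ be small, and let \eqref{close} hold. If $u$ is real and smooth on $\mathcal T\cap\{\rho\ge1/4\}$, with compact support in this set, then
$$
\mathcal E(u)\le C_0\int m\rho\,\big(|\hat\Delta_1u|^2+|\hat\Delta_2u|^2\big).
$$
\end{lemma}

The function $u$ need not vanish on $\{\rho=1/4\}$.

\medskip
Proof. Put $u_1=\langle\nabla_x\rho,\nabla_xu\rangle$ and $u_2=\langle\nabla_y\rho,\nabla_yu\rangle$. Then $|\nabla u|^2=u_1^2+u_2^2+|\nabla^\perp u|^2$. Note that $m'\ge Jm/\rho$ and $r\rho\le1$. No boundary terms occur below, since the weights vanish at $\rho=1/4$.

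{\it Step 1.} Fix $y$, and let $\widetilde m(\rho)=\int_{1/4}^\rho sm(s)\,ds\le\rho^2m/J$. We have
\begin{align*}
&\dv_x\Big(\widetilde m\,u_1\nabla_xu-\frac{\widetilde m}2|\nabla_xu|^2\nabla_x\rho\Big)\\
&\qquad=\widetilde m\,u_1\hat\Delta_1u+\frac{m\rho}2\big(u_1^2-|\nabla_x^\perp u|^2\big)+O\Big(\frac{\widetilde m}\rho\Big)|\nabla_xu|^2 .
\end{align*}
Since $\Delta_x\rho\ge0$, we also have $\dv_x(mu^2\nabla_x\rho)\ge Jmu^2/\rho+2muu_1$. We integrate both relations in $x$, multiply by $r(y)^2$, and integrate in $y$. For $J$ large, which we now fix, this gives
\begin{equation}\label{radial}
\int mr^2\rho\,(u_1^2+\rho^{-2}u^2)\le C_0\int mr^2\rho\,|\nabla^\perp u|^2+C_0\int m\rho\,|\hat\Delta_1u|^2 .
\end{equation}

{\it Step 2.} Define an indefinite form on covectors by
$$
{\bf G}\big((\xi,\eta),(\xi,\eta)\big)=|\xi|_{\hat g_1}^2-\theta|\eta|^2_{\hat g_2},\qquad\theta=|d_y\rho|_{\hat g_2}^{-2}.
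$$
Put $X={\bf G}\,d\rho$ and $\Box u=\dv({\bf G}\,du)$. By the choice of $\theta$, $X\rho=0$. With $\mathcal H=-\frac12\mathcal L_X{\bf G}$, where $\mathcal L$ is the Lie derivative, we therefore have
\begin{equation}\label{identity}
\begin{split}
&\dv\Big(m(Xu)\,{\bf G}\,du-\frac m2{\bf G}(du,du)X\Big)\\
&\qquad=m(Xu)\Box u+m'(Xu)^2+m\mathcal H(du,du)-\frac m2(\dv X){\bf G}(du,du).
\end{split}
\end{equation}
If $\hat g_2=\hat g_1$, then ${\bf G}$ is parallel, and
$$
Xu=u_1-u_2,\qquad\dv X=\Delta_x\rho-\Delta_y\rho,\qquad\mathcal H(du,du)=\Hess\rho(V,V),
$$
where $V=(\nabla_xu,-\nabla_yu)$. In general, by \eqref{close}, ${\bf G}$, $X$ and their first covariant derivatives differ from those in this case by $o(1)r^2$. In particular,
$$
|\Box u|\le|\hat\Delta_1u|+2|\hat\Delta_2u|+o(1)r^2|\nabla u| .
$$
We integrate \eqref{identity}, and use Lemma \ref{geom} together with $2m|Xu||\Box u|\le m'(Xu)^2+m\rho|\Box u|^2$. The result is
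\begin{equation}\label{tangential}
\begin{split}
&\int m'(Xu)^2+\int mr^2\rho\,|\nabla^\perp u|^2\\
&\qquad\le C_0\int m\rho\,\big(|\hat\Delta_1u|^2+|\hat\Delta_2u|^2\big)+\big(C_0\delta^2+o(1)\big)\mathcal E(u).
\end{split}
\end{equation}
Finally, $|u_2|\le|u_1|+|Xu|+o(1)|\nabla u|$ and $mr^2\rho\le m'$. Hence \eqref{radial} shows that $\mathcal E(u)$ is bounded by $C_0$ times the right-hand side of \eqref{tangential}. For small $\delta$ and $\epsilon$ we absorb the last term. \qed

\begin{prop}\label{improve}
There is $C_*$, independent of $t$ and of small $\epsilon$, such that {\rm(H$_t$)} implies the following. $K$ extends as a bisolution to $\{x\in B_3,\ y\in D,\ |x-y|>r_t(y)/2\}$, and
$$
|K-G_1|\le C_*r_t^{1-n}\ \text{ on this set},\qquad|q|\le C_*r_t^2\ \text{ on }D .
$$
\end{prop}

Proof. We use Proposition \ref{moments} with $\nu_0=J+n+2$. In view of Lemma \ref{inward}, \eqref{edge}, \eqref{qsmall} and \eqref{outer}, it remains to bound $K-G_1$ for $y\in D_0$ and $r/2<|x-y|\le r^{1/2}$. Put
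$$
w=\big(r(x)r(y)\big)^{(n-2)/2}(K-G_1).
$$
We have $P_1(K-G_1)=0$. By \eqref{qsmall} and \eqref{Gcrude}, $P_2(K-G_1)=-QG_1=O(r^{\nu_0-n-2})$ for $\rho>1/10$. The operator $P_i-\Delta_{g_i}$ is a vector field of size $o(1)$. By \eqref{fprop}, for a function $v$ of one variable in $\R^n$,
$$
\hat\Delta_i(r^{(n-2)/2}v)=r^{(n+2)/2}\big(\Delta_{g_i}v+O(r^{-1/5})v\big).
$$
Since $r^{9/5}\le C_0\delta^3r/\rho$ on $\mathcal T$, it follows that
\begin{equation}\label{weq}
|\hat\Delta_1w|+|\hat\Delta_2w|\le\big(C_0\delta^3+o(1)\big)\,r\,\big(|\nabla w|+\rho^{-1}|w|\big)+Cr^{\nu_0-2}.
\end{equation}

We apply Lemma \ref{energy} to $u=\chi_0(y)\chi_1(|x-y|/r^{1/2})w$. Here $\chi_0\in C_0^\infty(D)$ equals 1 at the points within distance $\delta/10$ of $D_0$, while $\chi_1=1$ on $[0,2]$ and $\chi_1=0$ on $[3,\infty)$. The first two covariant derivatives of the cutoffs are bounded uniformly in $t$. Where $\chi_1$ is differentiated, \eqref{outer} and interior elliptic estimates give $|w|+|\nabla w|\le Cr^{\nu_0-2}$. Where $\chi_0$ is differentiated, the same bound follows from \eqref{edge} and Proposition \ref{initial}. Hence \eqref{weq} holds with $u$ in place of $w$.

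The first term on its right-hand side is absorbed by $\mathcal E(u)$, for small $\delta$ and $\epsilon$. On $\mathcal T$ we have $m\rho\le Cr^{-(J+1)/2}$, and the volume element is at most $Cr^{-2n}dxdy$. By the choice of $\nu_0$, we get $\mathcal E(u)\le C$.

Let $y\in D_0$ and $r/2<|x-y|\le r^{1/2}$. On the ball of radius $1/10$ about $(x,y)$ for $\hat g_1\oplus\hat g_1$, we have $u=w$ and $m/\rho\ge c_0$. So the $L^2$ norm of $w$ on this ball is at most $C/r$. The interior estimate for the elliptic operator $\hat\Delta_1+\hat\Delta_2$ and \eqref{weq} give $|w(x,y)|\le C/r$. That is, $|K-G_1|\le Cr^{1-n}$. \qed

\subsection{Proof of Theorem \ref{local}}
Put $r_*=1/(2C_*)$ and $s=\frac12\min(r_*,\inf_Dr_{t_0})$. By Proposition \ref{initial}, we can fix $\epsilon$ so small that the results above apply and, in addition, $K$ is defined with $|K-G_1|\le1$ for $|x-y|>s$, and $|q|\le s$ on $D$. Then (H$_{t_0}$) holds.

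Suppose that (H$_t$) holds, and that $r_t/2\le r_{t'}\le r_t$ on $D$. At the points where $r_t\le r_*$, Proposition \ref{improve} gives the inequalities in (H$_{t'}$). At the other points $r_{t'}>s$, and they hold by the choice of $\epsilon$. So (H$_{t'}$) is true. Since $\log r_t(y)$ is uniformly continuous for $y\in D$ and bounded $t$, (H$_t$) holds for every $t\ge t_0$. Letting $t\to\infty$ and using \eqref{rsize}, we find that $q=0$ on $D\cap\{\psi>0\}$. This is a neighbourhood of $0$. \qed


\section{Orbifold isomorphism}

The global argument follows the Green function method of \cite{LU,LTU}, in the form used in \cite{LLS,OA}. The additional points are the conformal factor at non-zero energy and the singular set.

\subsection{Local continuation of the metric}
The next lemma is standard; see \cite{LLS} and \cite[\S2]{OA}.

\begin{lemma}\label{jets}
Let $G$ be a Green operator for $\Delta_g+\lambda$ on a connected manifold of dimension $n\ge2$, and let $O$ be a non-empty open subset. Then the functions $Gh$, $h\in C_0^\infty(O)$, separate points, and their 1-jets at any point take all possible values.
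\end{lemma}

Proof. Let $T$ be a distribution of order at most 1, with finite support, which annihilates these functions. Then $w=GT$, defined by transposition, vanishes on $O$, and $(\Delta_g+\lambda)w=-T$. By unique continuation, $w$ has finite support. If $w\ne0$, then $(\Delta_g+\lambda)w$ has order at least 2. So $w=0$ and $T=0$. \qed

\begin{prop}\label{isom}
Let $g_1,g_2$ be metrics on a connected open set $U\subset\R^n$, and let $G_i$ be a Green kernel for $\Delta_{g_i}+\lambda$, where $\lambda\ne0$ if $n=2$. Let $E\Subset U$ be a domain with smooth boundary, and $p\in\partial E$. Suppose that $g_1=g_2$ on $E$ and $G_1=G_2$ on $E\times E$. Then there is a local isometry from a neighbourhood of $p$ in $(U,g_1)$ into $(U,g_2)$ which fixes the points of $E$ near $p$.
\end{prop}

Proof. For $h\in C_0^\infty(E)$, the functions $G_1h$ and $G_2h$ agree on $E$, so they have the same jet at $p$. By Lemma \ref{jets}, we can choose real $h_0,\dots,h_n$ such that $\omega_i=G_ih_0$ is positive near $p$, and
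$$
F_i=\omega_i^{-1}(G_ih_1,\dots,G_ih_n)
$$
is a chart centred at $p$. Near $p$, the operator
$$
P_iv=\omega_i^{-1}(\Delta_{g_i}+\lambda)(\omega_iv)=\Delta_{g_i}v+2\langle\nabla\log\omega_i,\nabla v\rangle_{g_i}
$$
annihilates the constants and the components of $F_i$. In the chart $F_i$ it is thus $\sum g_i^{jl}\partial_j\partial_l$. It is symmetric with respect to $\omega_i^2dV_{g_i}$, and has the Green kernel $G_i(x,y)/(\omega_i(x)\omega_i(y))$.

We identify neighbourhoods of $p$ by $F_2^{-1}\circ F_1$, which fixes the nearby points of $E$. By Theorem \ref{local}, on a small ball $g_2=e^{2\sigma}g_1$ and $P_1=e^{2\sigma}P_2$, where $\sigma=0$ on $E$. Recall that
$$
e^{2\sigma}\Delta_{g_2}=\Delta_{g_1}+(n-2)\langle\nabla\sigma,\nabla\,\cdot\,\rangle_{g_1}.
$$
Comparing first order terms, and using $\omega_1=\omega_2$ on $E$, we get $\omega_1=c\,\omega_2$ with $c=e^{(n-2)\sigma/2}$. The equations $(\Delta_{g_i}+\lambda)\omega_i=0$ then give
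\begin{equation}\label{conformal}
\Delta_{g_1}c=\lambda(e^{2\sigma}-1)c .
\end{equation}
If $n=2$, then $c=1$, and $\sigma=0$ because $\lambda\ne0$. If $n\ge3$, \eqref{conformal} reads $\Delta_{g_1}c=\lambda(c^{(n+2)/(n-2)}-c)$. So $c-1$ solves a linear equation with a smooth potential and vanishes on an open set. By unique continuation, $c=1$ and $\sigma=0$. \qed

\medskip
It is in \eqref{conformal} that we use the fact that the potential is the same constant for both metrics.

\subsection{The regular parts}
We now prove Theorem \ref{green}. For $x\in\M^{(1)}_{reg}$ and $x'\in\M^{(2)}_{reg}$, we write $x'=F(x)$ if
$$
(G_1h)(x)=(G_2h)(x'),\qquad\forall h\in C_0^\infty(O).
$$
Equivalently, $G_1(x,z)=G_2(x',z)$ for all $z\in O$ other than the poles. By Lemma \ref{jets}, this defines an injective map $F$ on a subset of $\M^{(1)}_{reg}$. By assumption, $F$ is the given identification on $O$. We shall use the following observation.

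\medskip\noindent
$(*)$ {\it If a local isometry $F'$ from a connected open subset of $\M^{(1)}_{reg}$ into $\M^{(2)}_{reg}$ agrees with $F$ on a non-empty open set, then $F$ is defined and equal to $F'$ on the whole domain of $F'$.}

\medskip\noindent
Indeed, for each $z\in O$, the function $G_1(\cdot,z)-G_2(F'(\cdot),z)$ solves $(\Delta+\lambda)u=0$ outside a discrete set, and unique continuation applies.

Consider the open set of points near which $F$ is defined and is a local isometry. Let $\mathcal U$ be its component containing $O$. By unique continuation in the second variable,
$$
G_1(x,z)=G_2(F(x),F(z)),\qquad x,z\in\mathcal U,\quad x\ne z .
$$
Suppose that $\mathcal U\ne\M^{(1)}_{reg}$. Then there are a small convex geodesic ball $B\subset\mathcal U$, with $\overline B\subset\M^{(1)}_{reg}$, and a point $p\in\partial B\setminus\mathcal U$. Since $F$ is 1-Lipschitz on $B$ and $\M^{(2)}$ is complete, $F(x)$ has a limit $p'$ as $x\to p$ in $B$.

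We replace $B$ by a sufficiently small ball tangent to it from inside at $p$. As $B$ is simply connected, $F|_B$ lifts to a local isometry $\widetilde F$ into the uniformizing ball at $p'$. If $x^0$ is the centre of $B$, then $\widetilde F=\exp\circ\,d\widetilde F_{x^0}\circ\exp_{x^0}^{-1}$. This formula extends $\widetilde F$ to a diffeomorphism on a neighbourhood of $\overline B$, with $\widetilde F(p)=\widetilde p\,'$.

For $h\in C_0^\infty(O)$, let $\widetilde u_h$ be the lift of $G_2h$. It is smooth and $\Gamma_{p'}$-invariant, and $\widetilde u_h\circ\widetilde F=G_1h$ on $B$. By Lemma \ref{jets} on $\M^{(1)}_{reg}$, the differentials $d\widetilde u_h(\widetilde p\,')$ span the cotangent space. They are all fixed by $\Gamma_{p'}$. Hence $\Gamma_{p'}=\{1\}$, and $p'$ is a regular point.

We can now pull back the second metric and $G_2$ by $\widetilde F$, and apply Proposition \ref{isom} with $E=B$. We obtain a local isometry on a connected neighbourhood of $p$ which agrees with $F$ on an open subset of $B$. By $(*)$, $p\in\mathcal U$. This is a contradiction.

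Thus $F$ is an injective local isometry on all of $\M^{(1)}_{reg}$. Exchanging the two orbifolds, we see that it is onto $\M^{(2)}_{reg}$.

\subsection{Singular points}
Passing to the completions, $F$ extends to an isometry of metric spaces $\M^{(1)}\to\M^{(2)}$, which preserves the singular sets. It is known that such a map is an isometry of orbifolds \cite{KLLY,La}. We include the short argument.

Let $p$ be singular, $p'=F(p)$, and let $\pi,\pi'$ be the uniformizing maps at $p,p'$. Choose $\widetilde x$ close to $\widetilde p$ with $\pi(\widetilde x)$ regular, and lift the germ of $F$ at $\pi(\widetilde x)$ to a germ $F_0$ at $\widetilde x$. The map $\widetilde F=\exp\circ\,dF_0\circ\exp_{\widetilde x}^{-1}$ is a diffeomorphism on a ball containing $\widetilde p$. The identity $\pi'\circ\widetilde F=F\circ\pi$ holds along each geodesic from $\widetilde x$ which avoids the singular set. These geodesics fill a dense set, since the singular set has codimension at least 2. So the identity holds everywhere, and $\widetilde F(\widetilde p)=\widetilde p\,'$. Moreover $\widetilde F$ is an isometry off the singular set, hence everywhere.

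For $\gamma\in\Gamma_p$, the isometry $\widetilde F\gamma\widetilde F^{-1}$ of a small ball about $\widetilde p\,'$ preserves the fibres of $\pi'$. It therefore agrees with an element of $\Gamma_{p'}$ near a regular point, and hence on the ball. The same applies to $\widetilde F^{-1}$, so $\widetilde F\Gamma_p\widetilde F^{-1}=\Gamma_{p'}$. This completes the proof of Theorems \ref{green} and \ref{main}. \qed


\section{Examples}

The manifolds in this section have a regular end, so $\mathcal S_{11}(k)$ is defined for all $k>0$ \cite[Remark 5.3]{IKL}.

\begin{prop}
Let $n\ge3$.

\noindent
(1) There are non-homeomorphic manifolds satisfying (A-1), (A-2), (A-3) whose matrices $(S_{lm}(k))$ coincide for all $k>0$.

\noindent
(2) For every $m_0$, there are non-isometric manifolds satisfying (A-1), (A-2), (A-3), with the same cusp, such that $S^{(1)}_{lm}(k)=S^{(2)}_{lm}(k)$ for all $k>0$, all $l$, and all $m\le m_0$.
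\end{prop}

Proof. (1) Let $\M=M\times(0,\infty)$ with the metric $y^{-2}(dy^2+h)$. Each $u_m^-$ is a global solution. As $y\to0$ it is asymptotic to a multiple of $y^{(n-1)/2-ik}\varphi_m$, and it is outgoing in the regular end. Hence $\Phi_m=u_m^-$, and $S_{lm}(k)=0$ for every $(M,h)$. Take for $M$ a sphere and a torus.

(2) In the same example, let $M=T^{n-2}\times S^1$ be a flat torus, with arc length $\theta$ on $S^1$. If this circle is short enough, $\varphi_0,\dots,\varphi_{m_0}$ do not depend on $\theta$. Define a second metric by replacing $d\theta$ with $d\theta+A$, where $A$ is a non-closed 1-form with compact support in $T^{n-2}\times(0,1)$. The two metrics have the same volume form, and their Laplacians agree on functions independent of $\theta$. So $\Phi_m=u_m^-$ for $m\le m_0$ in both cases. The first metric has constant curvature. By O'Neill's formula, the scalar curvature of the second is smaller by a positive multiple of $|dA|^2$, so it is not constant. \qed


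\end{document}
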